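# Sample size for covariate-adjusted t tests with arbitrary covariates and nonnormal errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sample size formulae for the analysis of covariance (ANCOVA) are derived for normal errors and a few normal covariates, and are then used far outside that setting. We show that equal randomization justifies this practice, and we find the missing terms. For every covariate matrix, with any number $q$ of columns, the power in a trial of $n$ patients is obtained with an error $o\{1/(n-q)\}$. The errors need only be independent, satisfy Cramér's condition and have slightly more than four moments. Their variances may differ, and the regression model may be wrong. The required sample size follows to within $o(1)$ patients, both for the t test and for the exact randomization test. A finite sample theorem shows that, over all allocations and all tests, the worst case cost of $q$ covariates is exactly $q$ patients. For the mixed effects model for repeated measures (MMRM), the sample size is determined to within a bounded number of patients, even when $q$ is proportional to $n$.

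**Keywords:** Analysis of covariance; Edgeworth expansion; Many covariates; Minimax design; Mixed effects models for repeated measures; Randomization test

## 1. Introduction

The primary analysis of a randomized trial with a continuous outcome is usually a t test from ANCOVA or MMRM. Its sample size must be fixed while little is known about the distribution of the covariates or of the errors. Let $n_z$ be the total size given by the normal approximation, and $z$ the normal critical value. Guenther [1] corrected $n_z$ by adding $z^2/2$, and Tang [2] extended this correction to ANCOVA and MMRM. With $q$ covariates, Tang's estimate for ANCOVA is close to $n_z+q+z^2/2$. Its attraction is that the covariate distribution does not appear. The derivation, however, assumes normal errors and uses a law for the variance inflation that is exact for normal covariates [3]. For other distributions the evidence is numerical.

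One patient changes the power by an amount of order $1/n$, so a central limit theorem cannot decide whether such a formula is right. Bickel and van Zwet [4] obtained expansions of the necessary accuracy for two sample tests without covariates. Expansions for regression statistics are available for a fixed number of regressors, under conditions on the design [5, 6]. Kelley and Wager [7] expand the mean squared error of adjusted estimators, also for fixed $q$. The theory for many covariates gives limit distributions [8–10]. Box and Watson [11] showed that the sensitivity of regression tests to nonnormality depends on the regressors, a question taken up again by Xia et al. [12]. We know of no expansion of the ANCOVA power that allows $q$ to be comparable to $n$, or that places no condition on the covariates.

In this article we prove such an expansion. It is uniform over all $n$, all $q$ and all covariate matrices, and its accuracy depends only on the residual degrees of freedom (d.f.). The key step is to hold the outcomes fixed and expand over the allocation. A second moment argument then shows that almost every outcome vector makes this discrete distribution smooth enough for the expansion to hold.

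Section 2 gives the expansion and the resulting sample size. It also treats the randomization test, the optimal design and MMRM. Section 3 covers noninferiority (NI) and equivalence trials. The proofs are in the Appendix.

Throughout, $\Phi$, $\phi$ and $z_P$ are the standard normal distribution function, density and $P$th quantile, and $t_{f,P}$ is the corresponding quantile of Student's distribution. We put $z=z_{1-\alpha/2}$ and $\Lambda=z+z_P$, where $P\in(\alpha/2,1)$ is the target power. Power means the probability of rejecting in favour of the test treatment at the one-sided level $\alpha/2$.

## 2. Power and sample size in superiority trials

### 2.1. A uniform expansion for ANCOVA

Let $X$ be a fixed $n\times q$ matrix such that $(\mathbf 1,X)$ has rank $q+1$. Let $M$ be the orthogonal projection onto the complement of its column space, and put $r=n-q-1$ and $f=r-1$. The allocation $g\in\{-1,1\}^n$ is drawn in one of two ways.

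- *Simple randomization* (SR): the $g_i$ are independent fair signs. Put $\rho=1$.
- *Complete randomization* (CR): $n$ is even and $g$ is uniform subject to $\mathbf 1'g=0$. Put $\rho=n/(n-1)$.

The outcome vector is $y=y_0+\tau g/2$, where $y_0$ has independent coordinates and is independent of $g$. The mean of $y_0$ need not be linear in $X$. Write
$$\varepsilon=y_0-Ey_0,\qquad \eta=MEy_0,\qquad e=My_0,\qquad \sigma^2=E\|e\|^2/r .$$
Thus $\eta$ is the lack of fit. Fix $\gamma\in(0,1/20]$ and $C_0\ge1$, let $d=4+20\gamma$, and assume:

**(C1)** $E|\varepsilon_i/\sigma|^d\le C_0$ for all $i$, and $\sum_i|\eta_i/\sigma|^d\le C_0r$.

**(C2)** $|E\exp(\mathrm is\varepsilon_i/\sigma)|^2\le1-\min(s^2,1)/C_0$ for all $i$ and all real $s$.

Condition (C2) is a uniform version of Cramér's condition. For identically distributed errors it holds, for some $C_0$, whenever their law has an absolutely continuous component. Constants denoted by $C$ or implied by $O(\cdot)$ depend only on $\gamma,C_0,\alpha,P$, and in Section 2.5 on the number of visits. They do not depend on $n$, $q$ or $X$.

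Let $T$ be the usual t statistic for $g$ in the regression of $y$ on $(\mathbf 1,X,g)$, set to zero when it is undefined. Define $\lambda=\tau\sqrt{\rho r}/(2\sigma)$ and the four quantities
$$A=\frac{\sum_iM_{ii}^2}{r},\qquad B=\frac{\sum_iM_{ii}Ee_i^2}{r\sigma^2},\qquad K=\frac{\sum_iEe_i^4}{r\sigma^4},\qquad \nu=\frac{\operatorname{var}\|e\|^2}{r\sigma^4}.$$
All four are bounded under (C1).

**Theorem 1.** *Assume (C1) and (C2). Under SR or CR, for $|\lambda|,|c|\le C_0$ and $m=\lambda-c$,*
$$\Pr(T>c)=\Phi(m)+\frac{\phi(m)}{r}J(\lambda,c)+O(r^{-1-\gamma}),\tag{1}$$
*where*
$$\begin{aligned}J(\lambda,c)={}&\frac{c(1-mc)}4-(1-A)\frac{\lambda(1+m\lambda)}4+(K-3A)\frac{m^3-3m}{12}\\&-(B-A)(m^2-1)\Big(m+\frac c2\Big)+(\nu-2)\frac{\lambda(3-m\lambda)}8 .\end{aligned}$$

The first term of $J$ is the classical correction for the noncentral t distribution. The second is due to the random covariate imbalance. The last three vanish in the normal linear model. There is no term of order $r^{-1/2}$, however skewed the errors are and however large the leverages are.

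Neither randomization nor (C2) can simply be omitted. For a fixed allocation, a covariate that equals $g$ except at one patient lets that patient's error dominate the estimate. If $q=0$, $\tau=0$ and the errors are fair signs, then under CR the statistic $T$ has an atom of order $n^{-1/2}$ at zero.

### 2.2. The sample size

Let $\tau>0$ and $n_z=4\Lambda^2\sigma^2/\tau^2$. Define
$$\begin{aligned}\Delta={}&\frac{z^2}2+(1-A)\frac{1+z_P\Lambda}2+(K-3A)\frac{3z_P-z_P^3}{6\Lambda}\\&+(B-A)\frac{(z_P^2-1)(2z_P+z)}{\Lambda}+(\nu-2)\frac{z_P\Lambda-3}4 .\end{aligned}$$

**Corollary 1.** *Assume (C1) and (C2), and let $n_z\ge C$ and $n_z/2\le\rho r\le2n_z$. The power of the test $T>t_{f,1-\alpha/2}$ is above $P$ if $\rho r\ge n_z+\Delta+Cn_z^{-\gamma}$. It is below $P$ if $\rho r\le n_z+\Delta-Cn_z^{-\gamma}$.*

Before rounding, the required size therefore satisfies
$$n=n_z+q+\Delta+O(n_z^{-\gamma})+\begin{cases}1&\text{under SR},\\ q/(n-1)&\text{under CR}.\end{cases}\tag{2}$$
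Since $\Delta$ is bounded, $n_z+q$ is always correct to within a bounded number of patients.

Suppose now that the linear model holds, with identically distributed errors of excess kurtosis $\kappa$. Let $Q=r^{-1}\sum_{i,j}M_{ij}^4$. Then $B=A$, $K=3A+\kappa Q$ and $\nu=2+\kappa A$, so that
$$\Delta=\frac{z^2}2+(1-A)\frac{1+z_P\Lambda}2+\kappa\left\{A\,\frac{z_P\Lambda-3}4+Q\,\frac{3z_P-z_P^3}{6\Lambda}\right\}.\tag{3}$$
The covariates enter only through $A$ and $Q$. Since $\sum_iM_{ii}=r$ and $\sum_jM_{ij}^2=M_{ii}$, we have $r/n\le A\le1$ and $(r/n)^3\le Q\le A$.

If $q=o(n)$, both $A$ and $Q$ tend to one and the covariate values drop out of (2). Tang's estimate is $n_z+q+z^2/2+2q/(n_z-2)$. Hence, under CR with $q=o(n)$, *it is correct to $o(1)$ patients for every covariate matrix when $\kappa=0$*. For other errors it needs only the constant kurtosis term in (3).

### 2.3. The randomization test

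Hold $y$ fixed and recompute $T$ for an independent allocation $g^*$ drawn from the same scheme. The randomization test rejects if $\Pr_{g^*}\{T(g^*,y)\ge T(g,y)\}\le\alpha/2$. When $\tau=0$, its level is at most $\alpha/2$ for every $y_0$.

**Theorem 2.** *Assume (C1), (C2) and $|\lambda|\le C_0$. The power of the randomization test is*
$$\Phi(\lambda-z)+\frac{\phi(\lambda-z)}r\{J(\lambda,z)-J(0,z)\}+O(r^{-1-\gamma}).$$
*Corollary 1 holds for this test with $\Delta$ replaced by*
$$\Delta-(K-3A)\frac{z^3-3z}{6\Lambda}+(B-A)\frac{z^3-z}{\Lambda}.$$

In the normal linear model the two added terms vanish. Exact validity for all outcome distributions then costs $o(1)$ patients, for any number of arbitrary covariates. For $q=0$, this comparison goes back to Bickel and van Zwet [4].

### 2.4. The minimax sample size

Could a better allocation or a better test avoid the term $q$ in (2)? In the worst case it cannot, and the answer is exact.

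Consider the normal linear model with $\tau/\sigma=\delta>0$ and $n-q\ge3$. Let $P_0(k)$ be the power of the two sample t test with groups of sizes $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$.

**Theorem 3.** *(a) For every $X$ there is an allocation for which the ANCOVA t test has power at least $P_0(n-q)$.*

*(b) Let the columns of $X$ be the indicators of $q$ patients. Take any allocation rule, random or not, that does not use the outcomes, and any test of level $\alpha/2$. The infimum of the power over the regression coefficients and $\sigma$ is at most $P_0(n-q)$.*

Thus the smallest size that guarantees power $P$ against all covariate matrices is exactly the size of the two sample t test plus $q$. The allocation in (a) requires all covariates to be known in advance. By (2), ordinary randomization comes within a bounded number of patients of this optimum.

### 2.5. MMRM

Let $S_1\supseteq\dots\supseteq S_p$ be the sets of patients observed at visits $1,\dots,p$. They are treated as fixed, as is appropriate when dropout is independent of treatment and outcomes. Let $M_j$ be the residual projection for $(\mathbf 1,X)$ on $S_j$, extended by zeros to an $n\times n$ matrix. Let $r_j$ be its rank, and in this section put $r=r_p$.

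The outcome vector at visit $j$ is
$$y_j=(\mathbf 1,X)\beta_j+\tau_jg/2+\sum_{k\le j}l_{jk}\varepsilon_k,\qquad l_{jj}=1 .$$
The vectors $(\varepsilon_{i1},\dots,\varepsilon_{ip})$ are independent across patients and independent of $g$. They have mean zero and covariance $\operatorname{diag}(\sigma_1^2,\dots,\sigma_p^2)$.

We use the closed form of the restricted maximum likelihood analysis given by Tang [2, 3]. Regress $y_j$ on $(\mathbf 1,X,g/2,y_1,\dots,y_{j-1})$ over $S_j$. Let $\tilde\tau_j$ be the treatment coefficient, and $\hat\sigma_j^2$ the residual sum of squares divided by $r_j-1$. Place the coefficients of the earlier outcomes in row $j$ of a strictly lower triangular matrix $H$, and put $(\hat l_{jk})=(I-H)^{-1}$. Then $\hat\tau_p=\sum_j\hat l_{pj}\tilde\tau_j$. Its variance is estimated by
$$4\sum_j\hat l_{pj}^2\hat\sigma_j^2/(g'M_jg)\tag{4}$$
plus the Kenward–Roger correction [13]. The test uses the Satterthwaite d.f.

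**Theorem 4.** *Suppose that $r_1/r$, $|l_{jk}|$, $\sigma_j$, $1/\sigma_j$ and $E|\varepsilon_{ij}|^d$ are at most $C_0$. Suppose that (C2), with $\sigma=1$, holds for the conditional law of $\varepsilon_{ip}$ given $\varepsilon_{i1},\dots,\varepsilon_{i,p-1}$. Let $\Omega=4\sum_jl_{pj}^2\sigma_j^2/r_j$. Under SR or CR, for $|\tau_p|\le C_0\sqrt\Omega$, the power is*
$$\Phi(\tau_p/\sqrt\Omega-z)+O(1/r).$$

Suppose that $r_j=n\pi_j-q-1$ with fixed retention rates $\pi_j>0$. Let $n_a=4\Lambda^2\tau_p^{-2}\sum_jl_{pj}^2\sigma_j^2/\pi_j$, and let $b_j\propto l_{pj}^2\sigma_j^2/\pi_j$ sum to one. One more patient lowers $\Omega$ by a relative amount of order $1/r$. So the required size is within $O(1)$ of the root $n>q/\pi_p$ of
$$\sum_j\frac{b_j}{n-q/\pi_j}=\frac1{n_a}.\tag{5}$$

For $q=O(n_a)$, Tang's estimate is $n_a+q\sum_jb_j/\pi_j+O(1)$. Let $v$ be the variance of $1/\pi_j$ under the weights $b_j$. Expanding (5) for $q=o(n_a)$ shows that its root exceeds $n_a+q\sum_jb_j/\pi_j$ by $\{1+o(1)\}vq^2/n_a$. Tang's estimate is therefore accurate to $O(1)$ patients for $q=O(\sqrt{n_a})$. Beyond that range its shortfall is unbounded if $v>0$.

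### 2.6. Numerical examples

The figures below are evaluations of (2) and (3) at $\alpha=0.05$.

**Example 1.** For $P=0.8$,
$$\Delta=1.92+1.68(1-A)-\kappa(0.161A-0.115Q).$$
Since $\kappa\ge-2$ and $Q\le A$, we have $\Delta<3.6$. Once $n_z$ exceeds a threshold depending only on $\gamma$ and $C_0$, a trial of $n_z+q+5$ patients has 80% power. This holds for every covariate matrix and every error law covered by (3).

**Example 2.** The table gives the limit of $n-n_z-q$ under CR.

| Covariates | $A$ | $Q$ | $P=0.8$ | $P=0.9$ |
|---|---|---|---|---|
| Arbitrary, $q=o(n)$ | 1 | 1 | $1.92-0.046\kappa$ | $1.92+0.378\kappa$ |
| Indicators of $n/2$ single patients | 1 | 1 | $2.42-0.046\kappa$ | $2.42+0.378\kappa$ |
| A factor with $n/2$ levels of size two | 1/2 | 1/4 | $3.26-0.052\kappa$ | $3.71+0.167\kappa$ |

## 3. Power and sample size for NI and equivalence trials

For an NI test with margin $\tau_0$, replace $y$ by $y-\tau_0g/2$. The ANCOVA results then apply with $\tau-\tau_0$ in place of $\tau$. Changing the signs of both $g$ and $\tau$ shows that $\Pr_\tau(T<-c)=\Pr_{-\tau}(T>c)$, which gives the second tail of a two-sided test.

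Equivalence with margins $\tau_l<\tau<\tau_u$ is declared when two one-sided t tests both reject. Let $\lambda_l$ and $\lambda_u$ be the values of $\lambda$ for the effects $\tau-\tau_l$ and $\tau_u-\tau$, and let $P_l$ and $P_u$ be the powers given by (1). Suppose that $\lambda_l,\lambda_u\le C_0$ and $\lambda_l+\lambda_u\ge2z+1/C_0$.

Both tests can fail only if $\tau_u-\tau_l$ is at most $2t_{f,1-\alpha/2}$ standard errors. The squared standard error is at most $4\|e\|^2/(f\,g'Mg)$. By Lemma 1 and (A8) below, this event has probability $O(r^{-1-\gamma})$. The power is therefore $P_l+P_u-1+O(r^{-1-\gamma})$. For margins symmetric about $\tau$, Formula (2) applies with $(1+P)/2$ in place of $P$ and $(\tau_u-\tau_l)/2$ in place of $\tau$.

## 4. Discussion

Equal randomization makes the ANCOVA sample size almost free of distributional assumptions. Each covariate costs one patient, and no design can guarantee less. All other features of the covariates and errors are collected in the bounded term $\Delta$.

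The constants in Theorems 1, 2 and 4 are not explicit, so these theorems do not replace simulation in very small trials. They assume equal allocation and a constant treatment effect, and they exclude lattice outcomes. For MMRM we have bounded the constant term of the sample size without identifying it, and outcome-dependent dropout is not covered.

## Appendix: Technical proofs

We take $\sigma=1$ and assume that $r$ is large. The symbols $\Pr_g$ and $E_g$ refer to the allocation, with $y_0$ fixed, and $\|\cdot\|_k$ is the $L^k$ norm. Put
$$\omega=\gamma/20,\qquad N=M-\operatorname{diag}(M),\qquad \iota=1-\frac1\rho,\qquad a=\frac{g'Mg}{\rho r}-1=\frac{g'Ng}{\rho r}-\iota .$$
Then $0\le\iota\le1/r$. The matrix $N$ has operator norm at most one, $\|N\|_F^2=r(1-A)$ and $\mathbf 1'N\mathbf 1=-r$.

Two classical results are used.

- *Whittle's inequalities* [14]. For independent centred $\xi_i$, $k\ge2$, a vector $x$ and a symmetric matrix $R$,
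$$\|x'\xi\|_k\le C_k\|x\|\max_i\|\xi_i\|_k,\qquad\|\xi'R\xi-E\xi'R\xi\|_k\le C_k\|R\|_F\max_i\|\xi_i\|_{2k}^2 .$$
- *Esseen's smoothing inequality* [15, Section XVI.3]. Let $F$ be a distribution function. Let $G$ have bounded variation, limits 0 and 1, and a bounded derivative. Then their Fourier–Stieltjes transforms satisfy
$$\sup|F-G|\le\int_{-U}^U\frac{|\hat F(t)-\hat G(t)|}{|t|}\,dt+\frac{C\sup|G'|}U .$$

**Lemma 1.** *Under SR or CR, for every fixed $k$, $\|x'g\|_k=O(\|x\|)$ and $\|a\|_k=O(r^{-1/2})$.*

*Proof.* Under SR this follows from Whittle's inequalities. Under CR, consider any set of at most $3n/4$ coordinates. Their law has a bounded density with respect to their law under SR. Indeed, that density is the probability that the remaining fair signs have a given sum, divided by the probability that all $n$ have sum zero. The first probability is $O(n^{-1/2})$, and the second is of exact order $n^{-1/2}$.

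Split the patients into three nearly equal blocks. Then $x'g$ and $g'Ng$ are sums of at most six forms, each involving at most two blocks. The bounds under SR apply to each form. ∎

**Lemma 2 (low frequencies).** *Let $w$ be a unit vector with $\mathbf 1'w=0$ and $\max|w_i|=O(r^{-\gamma})$. Put $W=w'g/\sqrt\rho$ and $\zeta=r^{-1}+\sum w_i^4$. For $|t|\le r^\omega$, with errors $O(r^{8\omega-2\gamma}\zeta)$,*
$$\begin{aligned}E_ge^{\mathrm itW}&\approx e^{-t^2/2}\Big(1-\frac{t^4}{12}\sum w_i^4\Big),\\E_ge^{\mathrm itW}a&\approx-e^{-t^2/2}\,t^2\,w'Nw/r,\\E_ge^{\mathrm itW}a^2&\approx e^{-t^2/2}\,2(1-A)/r.\end{aligned}\tag{A1}$$
*Let $\|x\|\le1$, and let $\Pi$ be a polynomial in $g$ of bounded degree with $\|\Pi\|_2\le1$ under SR. Then, for the same $t$,*
$$r|E_ge^{\mathrm itW}a|+r|E_ge^{\mathrm itW}a\,x'g|+|E_ge^{\mathrm itW}\Pi|=O(e^{-t^2/16}).\tag{A2}$$

*Proof.* Put $s=t/\sqrt\rho$ and $\psi=sw+\theta\mathbf 1$, and let $E_0$ denote expectation under SR. Following Erdős and Rényi [16], write the indicator of $\mathbf 1'g=0$ as $\pi^{-1}\int_{-\pi/2}^{\pi/2}e^{\mathrm i\theta\mathbf 1'g}d\theta$. For any polynomial $\Pi$ this gives
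$$E_ge^{\mathrm itW}\Pi=\int E_0[e^{\mathrm i\psi'g}\Pi]\,d\mu(\theta).$$
Under SR, $\mu$ is the point mass at zero. Under CR, it is the multiple of Lebesgue measure on $[-\pi/2,\pi/2]$ for which $\int\cos^n\theta\,d\mu=1$, and its density is $O(\sqrt n)$. In both cases $\int\theta^2\cos^n\theta\,d\mu=\iota+O(r^{-2})$.

For a set $S$ of indices,
$$E_0\Big[e^{\mathrm i\psi'g}\prod_{i\in S}g_i\Big]=\prod_{i\in S}(\mathrm i\sin\psi_i)\prod_{i\notin S}\cos\psi_i .$$
Let $\chi=\sum\sin^2\psi_i$. Write $\Pi$ in multilinear form, of degree $k$, and use $|\cos\psi_i|\le\exp(-\frac12\sin^2\psi_i)$. The Cauchy–Schwarz inequality gives
$$|E_0e^{\mathrm i\psi'g}\Pi|\le C\|\Pi\|_2(1+\chi)^{k/2}e^{-\chi/2}\le C\|\Pi\|_2e^{-\chi/4}.\tag{A3}$$
If $n\theta^2>16r^{2\omega}$, then $\chi\ge\frac n2\sin^2\theta-t^2\ge n\theta^2/10$. This range contributes $O\{\|\Pi\|_2\exp(-0.4r^{2\omega})\}$, which is negligible in (A1) and (A2).

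Now let $n\theta^2\le16r^{2\omega}$. Then
$$\|\psi\|^2=s^2+n\theta^2=O(r^{2\omega}),\quad\max|\psi_i|=O(r^{\omega-\gamma}),\quad\sum\psi_i^4=O(r^{4\omega}\zeta),\quad\zeta=O(r^{-2\gamma}).$$
The expansion $\log\cos u=-u^2/2-u^4/12+O(u^6)$ yields
$$\prod_i\cos\psi_i=e^{-s^2/2}\cos^n\theta\left\{1-\frac{s^4\sum w_i^4+4s^3\theta\sum w_i^3+6s^2\theta^2}{12}+O(r^{8\omega-2\gamma}\zeta)\right\}.$$
On integration the odd term vanishes. The term in $\theta^2$ cancels the correction in $e^{-s^2/2}=e^{-t^2/2}\{1+\iota t^2/2+O(r^{4\omega-2})\}$. This proves the first line of (A1).

Under the complex product weight $e^{\mathrm i\psi'g}/\prod\cos\psi_i$, the variable $g_i$ has mean $\mathrm i\xi_i$ and variance $v_i=1+\xi_i^2$, where $\xi_i=\tan\psi_i$. The usual moment formulae are polynomial identities, so they remain valid for this weight. The weighted means of $g'Ng$, $(g'Ng)^2$ and $(g'Ng)x'g$ are, respectively,
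$$\begin{gathered}-\xi'N\xi,\\(\xi'N\xi)^2-4\sum_iv_i(N\xi)_i^2+2\sum_{i,j}N_{ij}^2v_iv_j,\\-\mathrm i(\xi'N\xi)x'\xi+2\mathrm i\sum_iv_ix_i(N\xi)_i .\end{gathered}\tag{A4}$$
The quantity $\xi'N\xi$ is $O(r^{2\omega})$, and
$$\xi'N\xi=s^2w'Nw+2s\theta\,w'N\mathbf 1-r\theta^2+O(r^{4\omega-2\gamma}).$$
Integration gives
$$E_ge^{\mathrm itW}g'Ng=e^{-t^2/2}(r\iota-t^2w'Nw)+O(r^{6\omega-2\gamma}).$$
The term $r\iota$ cancels the centring in $a$, which proves the second line of (A1).

Since $\sum_jN_{ij}^2\le1$, the second mean in (A4) is $2r(1-A)+O(r^{4\omega})$. The terms of $a^2$ that contain $\iota$ contribute $O(r^{-3/2})$. This proves the third line.

Finally, the first and third means in (A4) are $O\{(1+\|\psi\|)^3\}$, and $|\prod\cos\psi_i|\le e^{-\|\psi\|^2/2}$. Also $\chi\ge\|\psi\|^2/2\ge t^2/4+n\theta^2/2$. Integrating these bounds and (A3) gives (A2). ∎

The next lemma removes the effect of the discreteness of $g$. Averaging over coefficients to smooth a discrete sum is in the spirit of Klartag and Sodin [17]. Dividing the range of $Y$ into cells reduces the nonlinear problem to a linear one.

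**Lemma 3 (high frequencies).** *Let $y_0$ have independent coordinates satisfying (C2), with arbitrary means. Let $Y=Y(g)$ be a vector of bounded dimension with $\Pr_g(\|Y\|>r^\gamma)=O(r^{-2})$. With probability $1-O(r^{-2})$, either $\|My_0\|>r$ or*
$$|E_g\exp[\mathrm it\{g'My_0/\sqrt r+h(Y)\}]|\le Cr^{-2}\tag{A5}$$
*simultaneously for all $r^{\omega/2}\le|t|\le r^3$ and all $h$ that are $r$-Lipschitz on the ball of radius $r^\gamma$.*

*Proof.* Partition the ball into at most $r^k$ cells of diameter at most $r^{-6}$, where $k$ is a constant. Replacing $h$ by a constant on each cell changes the expectation by at most $r^{-2}$. It therefore suffices to bound
$$\Psi_I(t)=E_g[\exp(\mathrm it\,g'My_0/\sqrt r)\,1\{Y\in I\}]$$
by $r^{-k-2}$ for all cells $I$ and all $t$ in the stated range.

Let $g^*$ be an independent copy of $g$, and put $u=M(g-g^*)$. Taking the expectation over $y_0$ first and using (C2),
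$$E|\Psi_I(t)|^2\le E_{g,g^*}\exp\Big\{-\frac1{2C_0}\sum_i\min(t^2u_i^2/r,1)\Big\}.$$
For every fixed $j\ge2$, Lemma 1 gives $\sum_iE|u_i|^j\le C\sum_iM_{ii}^{j/2}\le Cr$. It also gives $\|g'Mg^*\|_j=O(\sqrt r)$ and $\|g'Mg-\rho r\|_j=O(\sqrt r)$. Hence $\max|u_i|\le r^{1/4}$ and $\|u\|^2\ge r$, except with a probability that decays faster than any power of $r$.

When these two inequalities hold, $\min(t^2u_i^2/r,1)\ge r^{\omega-1}u_i^2$, and the sum in the exponent is at least $r^\omega$. So $E|\Psi_I(t)|^2$ also decays faster than any power of $r$.

Apply Markov's inequality to all cells and to a grid of values of $t$ with spacing $r^{-k-4}$. There are only polynomially many such pairs. If $\|My_0\|\le r$, then $|\Psi_I'(t)|\le r$, and the bound extends from the grid to all $t$. ∎

**The expansion for fixed outcomes.** Put
$$w=\frac e{\|e\|},\qquad\hat\lambda=\frac{\tau\sqrt\rho\,r}{2\|e\|},\qquad\hat B=\sum M_{ii}w_i^2,\qquad\hat K=r\sum w_i^4 .$$
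Call $y_0$ *regular* if $r/2\le\|e\|^2\le2r$, $\max|w_i|\le2r^{-\gamma}$, and (A5) holds with $Y=\sqrt r\,a$. With $m=\lambda-c$ and $\beta=\lambda-c/2$, define
$$J_0(\lambda,c;B,K)=K\frac{m^3-3m}{12}+(m^2-1)\Big\{\beta(1-B)+\frac c2\Big\}+(1-A)\Big(\frac c4-m\beta^2\Big).$$

**Lemma 4.** *For regular $y_0$, uniformly in bounded $\hat\lambda$ and $c$,*
$$\Pr\nolimits_g(T>c)=\Phi(\hat\lambda-c)+\frac{\phi(\hat\lambda-c)}rJ_0(\hat\lambda,c;\hat B,\hat K)+O(r^{-\gamma}\zeta).\tag{A6}$$

*Proof.* In this proof $m=\hat\lambda-c$ and $\beta=\hat\lambda-c/2$. The least squares formulae give
$$T=\frac{W+\hat\lambda(1+a)}{[\{r(1+a)-W^2\}/f]^{1/2}} .$$
By Lemma 1, $|W|$ and $\sqrt r|a|$ are at most $r^\gamma$, except with probability $O(r^{-2})$. On this set, Taylor's formula shows that $T-c$ has the sign of
$$\Theta_1=W+m+\beta a+\frac{ca^2}8+\frac{c(W^2-1)}{2r}+O(r^{-3/2+3\gamma}).$$
Put
$$\Theta_0=W+\beta a+\frac{ca^2}8,\qquad m^*=m+\frac{c(m^2-1)}{2r},\qquad\Theta=\Theta_0+m^* .$$
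We have $W^2-m^2=(W-m)(W+m)$ and $|W+m|\le|\Theta|+O(r^{-1/2+\gamma})$. Therefore
$$|\Theta_1-\Theta|\le Cr^{-1+\gamma}|\Theta|+Cr^{-3/2+3\gamma}.$$
Thus $T-c$ has the sign of $\Theta$ unless $|\Theta|\le r^{-5/4}$.

Let $|t|\le r^\omega$ and $D=\mathrm it$. Expand $\exp\{\mathrm it(\beta a+ca^2/8)\}$ through $a^2$. By Lemma 1, the remainder has expectation $O(r^{3\omega-3/2})$. Apply (A1), noting that $w'Nw=1-\hat B$. This gives
$$E_ge^{\mathrm it\Theta_0}=e^{-t^2/2}\{1+R(D)/r\}+O(r^{-3\gamma/2}\zeta),$$
where
$$R(D)=-\frac{\hat K}{12}D^4+\beta(1-\hat B)D^3+(1-A)\Big(\beta^2D^2+\frac c4D\Big).$$
For $r^\omega\le|t|\le r^2$, the left side is $O(r^{-2})$ by (A5), and so is the main term on the right. For $|t|\le r^{-2}$, they differ by $O(|t|)$. Esseen's inequality with $U=r^2$ now gives, uniformly in $x$,
$$\Pr\nolimits_g(\Theta_0>-x)=\Phi(x)+r^{-1}R(d/dx)\Phi(x)+O(r^{-\gamma}\zeta).\tag{A7}$$
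Take $x=m^*\pm r^{-5/4}$ and expand about $m$. Substituting $\Phi''=-x\phi$, $\Phi'''=(x^2-1)\phi$ and $\Phi''''=-(x^3-3x)\phi$ gives (A6). ∎

**Proof of Theorem 1.** Let $b=\|e\|^2/r-1$, so that $Eb=0$ and $Eb^2=\nu/r$. We have $e=\eta+M\varepsilon$ and $\|\eta\|^2\le r$. Whittle's inequalities give
$$\|b\|_{d/2}=O(r^{-1/2}),\qquad\|e_i\|_d\le|\eta_i|+CM_{ii}^{1/2}.$$
By (C1), both $\sum\|e_i\|_d^d$ and $\sum\|e_i\|_d^4$ are $O(r)$. This also shows that $B$, $K$ and $\nu$ are bounded.

Let $\mathcal G$ be the event that $|b|\le r^{-\gamma}$, $\max|w_i|\le r^{-\gamma}$ and (A5) holds with $Y=\sqrt r\,a$. Markov's inequality and Lemma 3 give
$$\Pr(\mathcal G^c)=O(r^{-d/4+\gamma d/2}+r^{1-d/2+\gamma d}+r^{-2})=O(r^{-1-\gamma}).\tag{A8}$$
On $\mathcal G$ the vector $y_0$ is regular, and $\hat\lambda=\lambda(1+b)^{-1/2}$. Let $B^*=\sum M_{ii}e_i^2/r$ and $K^*=\sum e_i^4/r$. Expanding (A6) in $b$ shows that, on $\mathcal G$,
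$$\begin{aligned}\Pr\nolimits_g(T>c)={}&\Phi(m)+\phi(m)\Big\{-\frac{\lambda b}2+\frac{\lambda(3-m\lambda)b^2}8+\frac{J_0(\lambda,c;B^*,K^*)}r\Big\}\\&+O\Big[r^{-\gamma}\Big\{b^2+\frac{1+K^*}r\Big\}\Big].\end{aligned}$$
The remainder has expectation $O(r^{-1-\gamma})$.

It remains to remove the restriction to $\mathcal G$. We have $B^*\le1+b$ and $\|K^*\|_{d/4}=O(1)$. Also $1-4/d\ge4\gamma$ and $1/2-2/d\ge2\gamma$. By Hölder's inequality and (A8), the expectations over $\mathcal G^c$ of $|b|$, $b^2$, $B^*/r$ and $K^*/r$ are all $O(r^{-1-\gamma})$.

Since $J_0$ is affine in $(B,K)$, we obtain (1) with
$$J=J_0(\lambda,c;B,K)+\nu\lambda(3-m\lambda)/8 .$$
Rearranging gives the stated form of $J$. ∎

**Proof of Corollary 1.** Insert $t_{f,1-\alpha/2}=z+(z^3+z)/(4r)+O(r^{-2})$ into (1). The power is
$$\Phi(\lambda-z)+\frac{\phi(\lambda-z)}r\Big\{J(\lambda,z)-\frac{z^3+z}4\Big\}+O(r^{-1-\gamma}).$$
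At $\lambda=\Lambda$, the expression in braces equals $-\Lambda\Delta/2$.

Write $\rho r=n_z+x$, so that $\lambda=\Lambda(1+x/n_z)^{1/2}$. If $|x|$ exceeds a sufficiently large constant, the first term decides the comparison with $P$. Otherwise the power is
$$P+\frac{\phi(z_P)\Lambda(x-\Delta)}{2r}+O(r^{-1-\gamma}),$$
and the claim follows. ∎

**Proof of Theorem 2.** Given $g$, the vector $y$ has independent coordinates satisfying (C2). By Lemmas 1 and 3, we may discard a subset of $\mathcal G$ of probability $O(r^{-2})$ and assume that $|a|\le1$ and that (A5) also holds for $y$. Then $\|My-e\|=O(1)$, so $y$ is regular.

The vector $\tilde w=My/\|My\|$ satisfies $\|\tilde w-w\|=O(r^{-1/2})$. Hence $\sum M_{ii}\tilde w_i^2=\hat B+O(r^{-1/2})$ and
$$\Big|\sum\tilde w_i^4-\sum w_i^4\Big|\le C\Big\{r^{-1/2}\Big(\sum w_i^6\Big)^{1/2}+r^{-2}\Big\}=O(r^{-\gamma}\zeta).$$
Apply Lemma 4 to $y$ with zero treatment effect. The randomization distribution has tail
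$$\Phi(-c)+\phi(c)J_0(0,c;\hat B,\hat K)/r+O(r^{-\gamma}\zeta).$$
Put $\hat c=z+J_0(0,z;\hat B,\hat K)/r$, and recall that $\zeta^2=O(r^{-2\gamma}\zeta)$. The test rejects if $T>\hat c+Cr^{-\gamma}\zeta$, and it does not reject if $T\le\hat c-Cr^{-\gamma}\zeta$.

These two thresholds depend only on $y_0$, so Lemma 4 applies to them. Both resulting probabilities equal
$$\Phi(\hat\lambda-z)+\frac{\phi(\hat\lambda-z)}r\{J_0(\hat\lambda,z;\hat B,\hat K)-J_0(0,z;\hat B,\hat K)\}+O(r^{-\gamma}\zeta).$$
Averaging as in Theorem 1 gives the power. The sample size follows as in Corollary 1, because
$$J(0,z)-\frac{z^3+z}4=-(K-3A)\frac{z^3-3z}{12}+(B-A)\frac{z^3-z}2 .\qquad∎$$

**Proof of Theorem 3.** (a) We use a vertex argument of the kind underlying the Beck–Fiala theorem [18] and the cube method [19]. Let $n_0+n_1=n-q=r+1$ be the two group sizes. Take a vertex $u$ of the $r$-dimensional polytope
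$$\{u:\ Mu=u,\ -1/n_0\le u_i\le1/n_1\text{ for all }i\}.$$
At least $r=n_0+n_1-1$ coordinates of $u$ are at a bound. So either $n_1$ of them equal $1/n_1$, or $n_0$ of them equal $-1/n_0$.

Since $\mathbf 1'u=0$, the positive and negative parts of $u$ have the same sum $s$, and therefore $s\ge1$. Let $g_i$ be the sign of $u_i$, chosen arbitrarily if $u_i=0$. Then $g'u=2s$ and $\|u\|^2\le s(1/n_0+1/n_1)$. Hence
$$g'Mg\ge\frac{(g'u)^2}{\|u\|^2}\ge\frac4{1/n_0+1/n_1}.$$
The statistic $T$ has $n-q-2$ d.f. and noncentrality $\delta\sqrt{g'Mg}/2$. The d.f. equal those of the two sample test, and the noncentrality is at least as large.

(b) First reduce by sufficiency to $g$, the fitted values and the residual sum of squares. The problem is invariant under the amenable group of maps $y\mapsto cy+(\mathbf 1,X)\beta$ with $c>0$. By the Hunt–Stein theorem [20, Section 8.5], an invariant test attains the largest minimum power. We may therefore take the test to be a function of $(g,T)$.

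Let $\alpha_g$ be its conditional size given $g$. For this $X$, the quantity $g'Mg$ is that of the two sample problem formed by the other $n-q$ patients. It is largest when they are split evenly. The noncentral t family has monotone likelihood ratio. So the conditional power is at most $P_*(\alpha_g)$, where $P_*(\cdot)$ is the power of the evenly split t test as a function of its level. This also holds if $Mg=0$, when the conditional power is $\alpha_g$.

The function $P_*$ is increasing and concave, and $E\alpha_g\le\alpha/2$. Jensen's inequality completes the proof. ∎

**Proof of Theorem 4.** For $k,l\le j$, define
$$Z_{jk}=\frac{g'M_j\varepsilon_k}{\sqrt{\rho r_j}},\qquad a_j=\frac{g'M_jg}{\rho r_j}-1,\qquad(G_j)_{kl}=\frac{\varepsilon_k'M_j\varepsilon_l}{r_j}.$$
Let $Z$, $a$ and $G$ collect these quantities, and let $Z_j=(Z_{j1},\dots,Z_{jj})'$. Let $Y$ consist of $\sqrt r\,a$ and all components of $Z$ except $Z_{pp}$. Note that $Y$ does not involve $\varepsilon_p$.

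Polarization and Whittle's inequalities give $\|G-EG\|_{d/2}=O(r^{-1/2})$. As in (A8), the following hold with probability $1-O(r^{-1-\gamma})$:

- $\|G-EG\|\le r^{-\gamma}$;
- all coordinates of all $M_j\varepsilon_k$ are at most $r^{1/2-\gamma}$ in absolute value;
- (A5) holds for $M_p$, $\varepsilon_p$ and $Y$.

For the last statement, apply Lemma 3 conditionally on $\varepsilon_1,\dots,\varepsilon_{p-1}$. Fix errors with these three properties. By Lemma 1, $\|(Z,\sqrt r\,a)\|\le r^\gamma$ except with $g$-probability $O(r^{-2})$. We compare rejection regions on this set.

Regress $\varepsilon_j$ on $(\mathbf 1,X,g,\varepsilon_1,\dots,\varepsilon_{j-1})$ over $S_j$, and let $\Gamma_{jk}$ be the coefficient of $\varepsilon_k$. By equivariance of least squares, the residuals are those of the regression of $y_j$, and $(\hat l_{jk})=(l_{jk})(I-\Gamma)^{-1}$. Thus $\Gamma$, $\hat l_{jk}$ and $\hat\sigma_j^2$ are smooth functions of the matrices $G_j-Z_jZ_j'/\{r_j(1+a_j)\}$, which are close to $EG_j$.

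The explicit formulae in [2] show that the Kenward–Roger correction is then $O(r^{-2})$ and that the Satterthwaite d.f. are at least $r/C$. The test therefore lies between the two tests that use the variance (4) and the critical values $c=z\pm C/r$. The same equivariance shows that each of these rejects when
$$\frac{\tau_p\sqrt{\rho r}}2+\sum_j\hat l_{pj}\sqrt{\frac r{r_j}}\,\frac{Z_{jj}-\sum_{k<j}\Gamma_{jk}Z_{jk}}{1+a_j}-c\Big\{\sum_j\frac{r\,\hat l_{pj}^2\hat\sigma_j^2}{r_j(1+a_j)}\Big\}^{1/2}>0 .$$

Expand the left side in $a$ and $Z_jZ_j'/r$, and write $x=Z_{pp}$. It becomes
$$x+F_0(Y)+r^{-1/2}F_1(x,Y)+r^{-1}F_2(x,Y)+O(r^{-3/2+4\gamma}).$$
Here $F_0$ is affine in $Z$ and free of $a$. The function $F_1$ is a sum of terms $\sqrt r\,a_j$ times an affine function of $Z$, and $F_2$ is a cubic polynomial. All coefficients are bounded smooth functions of $G$.

The polynomial part has derivative $1+o(1)$ in $x$ for $|x|\le Cr^\gamma$. Solving for its root shows that the left side has the sign of
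$$\Theta=x+F_0+r^{-1/2}F_1(-F_0,Y)+r^{-1}(F_2-F_1\partial_xF_1)(-F_0,Y),$$
unless $|\Theta|\le r^{-5/4}$. Now $\Theta$ is $Z_{pp}$ plus a function of $Y$, so (A5) controls its high frequencies.

Write $x+F_0=m_0+sW$, where $W=w'g/\sqrt\rho$ and $w$ is a unit vector. Since $M_jM_k=M_{\max(j,k)}$, both $m_0$ and $s$ are smooth functions of $G$, and $s$ is bounded away from zero. The vector $sw$ is a bounded linear combination of the $M_j\varepsilon_k/\sqrt{r_j}$. Hence Lemma 2 applies, with each $M_j$ in the role of $M$.

Expand $\exp\{\mathrm it(\Theta-m_0-sW)/s\}$ to second order. Its nonconstant terms are multiples of $a_j$, multiples of $a_j$ times a linear form in $g$, and polynomials with $L^2$ norm $O(1/r)$. For $|t|\le r^\omega$, (A1) and (A2) give
$$|E_ge^{\mathrm it(\Theta-m_0)/s}-e^{-t^2/2}|\le C\zeta(|t|+t^4)e^{-t^2/16}+Cr^{-3\gamma/2}\zeta .$$
Esseen's inequality, used as in (A7), shows that the conditional power is $\Phi(m_0/s)+O(\zeta)$.

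At $G=EG$ we have $\Gamma=0$, $s^2=r\Omega/4$ and $m_0/s=\tau_p/\sqrt\Omega-z+O(1/r)$. Expand $\Phi(m_0/s)$ about $EG$. The linear term has mean zero, and its expectation over the discarded event is $O(1/r)$ by the Cauchy–Schwarz inequality. The quadratic remainder has mean $O(1/r)$. So does $\zeta$ on the retained event, since $\sum_iE(M_j\varepsilon_k)_i^4=O(r)$. This proves the theorem. ∎
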